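# Supersymmetric Electrovacs From Einstein Four-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the supersymmetric AdS$_3\times\mathbb E^4$ electrovac of D=7 SU(2) gauged supergravity to solutions in which the flat factor is replaced by a conformally Einstein four-manifold with unrestricted Weyl curvature. The dilaton obeys a linear equation sourced by the self-dual Weyl tensor. We show that these are all the AdS$_3$ solutions whose Killing spinors are chiral on the four-manifold. With a positive topological mass, every closed oriented Einstein four-manifold of negative scalar curvature gives exactly one such vacuum. We compute its central charge, and we prove that it is joined to an asymptotically locally AdS$_7$ region by a supersymmetric domain wall, for any boundary metric on the four-manifold in the Einstein conformal class. Without a topological mass we obtain an explicit supersymmetric solution from the Euclidean Schwarzschild metric.

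## 1. Introduction

Gauged supergravities often have supersymmetric ground states that are supported by flux and are not maximally symmetric. The D=7 N=2 SU(2) gauged theory [1] is a good example. It has a gauge coupling $m>0$ and a topological mass $h$. For $h=0$ the potential is a single exponential, and the theory comes from ten dimensions [2]. For $h>0$ there is a supersymmetric AdS$_7$ vacuum, and the theory comes from eleven dimensions [3] or from massive IIA supergravity [4].

By lifting the D=4 solution of Freedman and Gibbons [5], Cowdall [6] found a 1/2 supersymmetric AdS$_3\times\mathbb E^4$ electrovac of the $h=0$ theory. Its brane origin was explained in [7]. We shall use the word electrovac for any AdS$_3\times\Sigma$ solution supported by flux, whether or not the dilaton is constant.

Two questions arise. Which four-manifolds $\Sigma$ can replace $\mathbb E^4$? Can the resulting vacua be reached from the asymptotic region of the theory?

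For $h=0$, $\Sigma$ may be hyper-Kähler [8]. For $h>0$, Gauntlett, Kim and Waldram [9] identified the gauge field with part of the spin connection, following [10]. They showed that supersymmetry then requires $\Sigma$ to be Einstein. To solve the field equations they also required $\Sigma$ either to be Kähler or to have vanishing self-dual Weyl tensor $W_+$. The second condition is severe: the only closed examples of negative scalar curvature known to us are quotients of real and complex hyperbolic space.

General conditions for supersymmetry were given in [11,12], and further AdS$_3$ solutions in [11,13]. Recently Conti, Macpherson and de Maria Almazan [14] classified the AdS$_3$ solutions of the U(1) sector. One of their two classes has a Kähler–Einstein base and allows a position dependent scalar. As far as we know, no solution has been given for a general Einstein metric.

On the second question, flows from AdS$_7$ depending only on a radial coordinate were found numerically in [9]. For branes on a Riemann surface, existence of flows with an arbitrary boundary metric was proved in [15]. Flow equations for Kähler four-cycles were studied in [16].

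In this paper we show that no restriction on the Weyl tensor is needed. Let $g_0$ be an Einstein metric with ${\rm Ric}(g_0)=-hm\,g_0$. In the string frame there is a supersymmetric solution
$$ds^2=ds^2({\rm AdS}_3)+f\,g_0$$
for every positive function $f$ obeying
$$-\Delta f+2hm\,f=\frac{14}{3}h^2+\frac{2}{m^2}|W_+|^2 . \tag{1.1}$$
The solutions of [6,8], and the two families of [9] just described, are cases in which $f$ is constant. Absorbing an instanton density into a Poisson equation is a mechanism familiar from heterotic fivebranes and resolved branes [17]. Here it allows every closed oriented Einstein four-manifold of negative scalar curvature to be used when $h>0$. We also prove a converse, and an existence theorem for flows from AdS$_7$ to all of these closed vacua.

Section 2 puts the theory in a convenient frame. In section 3 we solve the Killing spinor equations for an ansatz containing both electrovacs and domain walls, and in section 4 we check all the field equations. The electrovacs are treated in section 5 and the domain walls in section 6.

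## 2. D=7 Gauged Supergravity In The String Frame

The bosonic fields are a metric $g_E$ of signature $(-+\dots+)$, a scalar $X>0$, a four-form $G=dB$ and SU(2) field strengths $F^I$. We absorb the coupling into the gauge field, so that the curvature acting on doublets is $\mathcal F=\frac i2F^I\sigma^I$. The Lagrangian is
$$
\begin{aligned}
L={}&\Big(R-5X^{-2}|dX|^2-\tfrac12X^4|G|^2-m^{-2}X^{-2}|F|^2+m^2X^2+4hmX^{-3}-2h^2X^{-8}\Big){\rm vol}\\
&+\big(m^{-2}F^I\wedge F^I-hG\big)\wedge B ,
\end{aligned}\tag{2.1}
$$
where $\omega\wedge*\omega=|\omega|^2{\rm vol}$ and a sum over $I$ is understood. This is the Lagrangian of [13] with $m=\sqrt2\,g$. The model of [6] has $h=0$ and $m=2\alpha$.

We write $\omega\cdot\epsilon=\frac1{p!}\omega_{M_1\dots M_p}\Gamma^{M_1\dots M_p}\epsilon$. We take $\Gamma_0\Gamma_1\cdots\Gamma_6=1$, which is the representation that goes with the sign of the last line of (2.1). The fermion variations [8,11,14] are
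$$
\begin{aligned}
\delta\lambda&\propto\Big(5\,d\ln X-\tfrac2mX^{-1}\mathcal F+X^2G+mX-4hX^{-4}\Big)\cdot\epsilon ,\\
\delta\psi_M&=D_M\epsilon+\Big(\tfrac{X^{-1}}{5m}(e_M\wedge\mathcal F-4\iota_M\mathcal F)+\tfrac{X^2}{20}(3e_M\wedge G-2\iota_MG)-\tfrac{mX+hX^{-4}}{10}\,e_M\Big)\cdot\epsilon .
\end{aligned}\tag{2.2}
$$

Add $\frac1{10}\Gamma_M$ times the first expression to the second, and use $\Gamma_M\,\omega\cdot\epsilon=(e_M\wedge\omega+\iota_M\omega)\cdot\epsilon$. Then rescale $\epsilon$ by $X^{1/2}$ and define
$$g=X^2g_E,\qquad u=X^{-5},\qquad K=G/u,\qquad H=*K .\tag{2.3}$$
From now on all metric operations in seven dimensions refer to $g$. The Killing spinor equations become
$$\Big(-d\ln u-\tfrac2m\mathcal F+K+m-4hu\Big)\cdot\epsilon=0,\tag{2.4}$$
$$D_M\epsilon+\Big(-\tfrac1m\iota_M\mathcal F+\tfrac14e_M\wedge K-\tfrac12hu\,e_M\Big)\cdot\epsilon=0 .\tag{2.5}$$

The first line of (2.1) becomes
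$$u\Big(R+|d\ln u|^2-\tfrac12|K|^2-m^{-2}|F|^2+m^2+4hmu-2h^2u^2\Big){\rm vol}.$$
We vary at fixed $G$ and eliminate $R$ between the scalar equation and the trace of the Einstein equation. This gives
$$dG=0,\qquad dH+2hG=m^{-2}F^I\wedge F^I,\qquad D(u*F^I)=G\wedge F^I,\tag{2.6}$$
$$R_{MN}-\nabla_M\nabla_N\ln u=\tfrac12\langle\iota_MH,\iota_NH\rangle+m^{-2}\langle\iota_MF,\iota_NF\rangle+2hu(hu-m)g_{MN},\tag{2.7}$$
$$u^{-1}\nabla^2u=|H|^2+m^{-2}|F|^2+(m-2hu)(m-4hu).\tag{2.8}$$
For $h\ne0$ there is also an odd dimensional self-duality condition. It is the integrated form of the second equation in (2.6), and only fixes the closed part of $B$. The supersymmetric AdS$_7$ vacuum has $u=m/4h$ and radius $4/m$.

## 3. Killing Spinors On A Twisted Einstein Manifold

Let $(\Sigma,g_0)$ be a connected oriented four-manifold with ${\rm Ric}(g_0)=\Lambda g_0$. The symbols $\Delta$, $*_0$, ${\rm vol}_0$ and $|\cdot|_0$ refer to $g_0$. Let $S^+$ be the chiral spinor bundle on which self-dual two-forms act non-trivially. The volume form of $\Sigma$ acts on it as $-1$.

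We take the SU(2) doublet bundle to be $S^+$, with the Levi-Civita connection of $g_0$. The fermions then exist globally even when $\Sigma$ is not spin.

Since $g_0$ is Einstein, the $F^I$ are self-dual [18]. They are obtained by applying $W_++\Lambda/3$ to an orthogonal basis of self-dual two-forms of squared norm 2. Writing $|W_+|^2={\rm tr}\,W_+^2$, we therefore have
$$|F|_0^2=2|W_+|^2+\tfrac23\Lambda^2,\qquad F^I\wedge F^I=|F|_0^2\,{\rm vol}_0,\qquad \langle\iota_aF,\iota_bF\rangle_0=\tfrac12|F|_0^2\,(g_0)_{ab}.\tag{3.1}$$
The last identity is the reason that no condition on $W_+$ will arise. The stress tensor along $\Sigma$ is pure trace whatever $W_+$ may be.

The real part of $S^+\otimes S^+$ is the sum of the trivial line bundle and the bundle of self-dual two-forms. It has $n\geq1$ independent parallel sections, with $n\geq2$ for a Kähler metric and $n=4$ for a hyper-Kähler one.

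A parallel section $\eta$ obeys $(\frac14R_{abcd}\Gamma^{cd}+\mathcal F_{ab})\eta=0$. Contracting with $\Gamma^b$ gives, in a $g_0$-orthonormal frame,
$$\iota_a\mathcal F\cdot\eta=\tfrac12R_{ab}\Gamma^b\eta,\qquad \mathcal F\cdot\eta=\tfrac14R(g_0)\,\eta .\tag{3.2}$$
These two identities do not use the Einstein condition.

Now let $P=e^p$ and $Q=e^q$ be positive functions on $\mathbb R\times\Sigma$. A prime denotes $\partial_r$, and $d_\Sigma$ is the exterior derivative along $\Sigma$. Our ansatz is
$$
\begin{aligned}
ds^2&=e^{2A}dx_{1,1}^2+dr^2+P\,g_0,\qquad e^{2A}=e^{mr}/Q,\qquad u=Q/P,\\
K&=-k\,{\rm vol}_4+{\rm vol}_3\wedge d_\Sigma p+dr\wedge*_4d_\Sigma q,\qquad k=2hu-2A' .
\end{aligned}\tag{3.3}
$$
Here ${\rm vol}_4$ and $*_4$ refer to $Pg_0$, ${\rm vol}_3=e^0\wedge e^1\wedge dr$, and ${\rm vol}={\rm vol}_3\wedge{\rm vol}_4$.

We look for Killing spinors $\epsilon=e^{A/2}\epsilon_0$. The spinor $\epsilon_0$ is independent of $x^\mu$ and $r$, is parallel for the twisted connection $D^0$ of $g_0$, and satisfies
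$$\Gamma^{01}\epsilon_0=\Gamma^r\epsilon_0=\epsilon_0 .\tag{3.4}$$
These projections imply ${\rm vol}_4\cdot\epsilon_0=-\epsilon_0$, so there are $n$ such spinors.

In an orthonormal frame for $g$, the identity $(*_4v)\cdot\epsilon=v\cdot{\rm vol}_4\cdot\epsilon$ for one-forms $v$ on $\Sigma$ gives
$$
\begin{aligned}
K\cdot\epsilon&=(k+d_\Sigma q-d_\Sigma p)\cdot\epsilon, &(e_\mu\wedge K)\cdot\epsilon&=\Gamma_\mu(k+d_\Sigma q)\cdot\epsilon,\\
(e_r\wedge K)\cdot\epsilon&=k\epsilon, &(e_a\wedge K)\cdot\epsilon&=(\partial_aq-\Gamma_{ab}\partial^bp)\epsilon .
\end{aligned}\tag{3.5}
$$
The covariant derivatives are
$$D_\mu=\partial_\mu+\tfrac12\Gamma_\mu\,dA\cdot{},\qquad D_r=\partial_r,\qquad D_a=D^0_a+\tfrac14\Gamma_{ab}\partial^bp+\tfrac14p'\,\Gamma_a\Gamma^r .\tag{3.6}$$
In this frame the right hand sides of (3.2) acquire a factor $1/P$.

Consider first the dilatino equation (2.4). The derivatives along $\Sigma$ cancel. Since $k=2hu-m+q'$, its left hand side reduces to
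$$P^{-1}\big(P'-2hQ-2\Lambda/m\big)\epsilon .$$

Next consider (2.5). The $\mu$ components are
$$\Gamma_\mu\Big(\tfrac12A'+\tfrac14k-\tfrac12hu+\tfrac12d_\Sigma A+\tfrac14d_\Sigma q\Big)\cdot\epsilon ,$$
and vanish by the definitions of $k$ and $A$. The $r$ component is $(\partial_r-\frac12A')\epsilon$, which also vanishes. In the $a$ components the terms in $\Gamma_{ab}\partial^bp$ cancel, leaving
$$\Big(D^0_a-\tfrac12\partial_aA\Big)\epsilon+\frac1{4P}\big(P'-2hQ-2\Lambda/m\big)\Gamma_a\epsilon .$$
The first term is zero. Hence all the Killing spinor equations hold provided that
$$P'=2hQ+\frac{2\Lambda}{m}.\tag{3.7}$$

## 4. The Field Equations

We now check (2.6)–(2.8) directly. Define
$$Z=2hQ^2-mPQ+PQ',\qquad \theta=2\,dA-2hu\,dr .$$
Then (3.3) gives
$$
\begin{aligned}
G&=-Z\,{\rm vol}_0+dr\wedge*_0d_\Sigma Q-e^{mr}dx^0\wedge dx^1\wedge dr\wedge d_\Sigma(1/P),\\
H&=e^0\wedge e^1\wedge\theta-*_0d_\Sigma P .
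\end{aligned}\tag{4.1}
$$

Consider the form equations first. Using $u\,{\rm vol}_3=e^{mr}P^{-1}dx^0\wedge dx^1\wedge dr$, we find
$$
\begin{aligned}
dG&=-(\Delta Q+Z')\,dr\wedge{\rm vol}_0,\\
dH+2hG-m^{-2}F^I\wedge F^I&=-dr\wedge*_0d_\Sigma(P'-2hQ)-\big(\Delta P+2hZ+m^{-2}|F|_0^2\big){\rm vol}_0 .
\end{aligned}
$$
Given (3.7), these vanish exactly when
$$\Delta P+2hZ+m^{-2}|F|_0^2=0,\tag{4.2}$$
$$\Delta Q+Z'=0 .\tag{4.3}$$
For $h\neq0$, (4.3) is the $r$ derivative of (4.2). Since $P''=2hQ'$, we can also write (4.2) as
$$\Delta P+PP''=2hQ(mP-2hQ)-m^{-2}|F|_0^2 .\tag{4.4}$$

Self-duality gives $*F^I={\rm vol}_3\wedge F^I$. With $DF^I=0$, it follows that $D(u*F^I)=d(u\,{\rm vol}_3)\wedge F^I$. The form $d(u\,{\rm vol}_3)$ is the last term of $G$ in (4.1), and the other two terms have zero wedge product with $F^I$. So the Yang–Mills equation holds identically.

For the remaining equations, introduce the operator
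$$\mathcal L\varphi=u^{-1}\nabla^M(u\nabla_M\varphi)=\varphi''+(m+p')\varphi'+P^{-1}\Delta\varphi .$$
The left hand side of (2.7) along $\mathbb R^{1,1}$ is $-(\mathcal LA)g_{\mu\nu}$. These components therefore require
$$2\mathcal LA=|\theta|^2-4hu(hu-m).\tag{4.5}$$
With $2A=mr-q$, the two sides are
$$-q''+(m+p')(m-q')-P^{-1}\Delta q\qquad\text{and}\qquad (m-q')^2+4huq'+P^{-1}|d_\Sigma q|_0^2 .$$
Their difference is $-(\Delta Q+Z')/PQ$, which vanishes by (4.3).

Next take the scalar equation. We have $\ln u=mr-2A-p$ and $|H|^2=-|\theta|^2+P^{-1}|d_\Sigma p|_0^2$. Using (4.5),
$$u^{-1}\nabla^2u=\mathcal L\ln u=|H|^2+m^2+4hu(hu-m)-P^{-2}(\Delta P+PP'').$$
Substitution of (4.4) turns this into (2.8).

The components of (2.7) with one index along $\mathbb R^{1,1}$ vanish on both sides. It remains to treat the directions $i=(r,a)$ of the metric $g_5=dr^2+Pg_0$. In these directions the left hand side is $T_{ij}-2\partial_iA\,\partial_jA$, where
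$$T={\rm Ric}(g_5)-{\rm Hess}_{g_5}\Psi,\qquad \Psi=2A+\ln u=mr-p .$$
We use coordinate components, with $p_a=\partial_ap$ and $\nabla^0$ the connection of $g_0$. Then
$$
\begin{aligned}
R^{(5)}_{rr}&=-2p''-p'^2, &\Psi_{;rr}&=-p'',\\
R^{(5)}_{ra}&=-\tfrac32p_a', &\Psi_{;ra}&=-p_a'+\tfrac12p'p_a,
\end{aligned}
$$
$$
\begin{aligned}
R^{(5)}_{ab}&=-\nabla^0_ap_b+\tfrac12p_ap_b+\Big(\Lambda-\tfrac12\Delta p-\tfrac12|d_\Sigma p|_0^2-\tfrac12P(p''+2p'^2)\Big)(g_0)_{ab},\\
\Psi_{;ab}&=-\nabla^0_ap_b+p_ap_b+\tfrac12\Big(Pp'(m-p')-|d_\Sigma p|_0^2\Big)(g_0)_{ab}.
\end{aligned}
$$
Setting $Y_{ab}=\frac12\big(|d_\Sigma p|_0^2(g_0)_{ab}-p_ap_b\big)$, we obtain
$$T_{rr}=-\frac{P''}{P},\qquad T_{ra}=-\frac{\partial_aP'}{2P},\qquad T_{ab}=Y_{ab}+\Big(\Lambda-\frac{mP'}2-\frac{\Delta P+PP''}{2P}\Big)(g_0)_{ab}.$$

On the right hand side of (2.7), the electric part of $H$ contributes $-\frac12\theta_i\theta_j$ and the magnetic part contributes $Y_{ab}$. With (3.1), the equations to be satisfied are
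$$T_{rr}=-2huq',\qquad T_{ra}=-hu\,\partial_aq,\qquad T_{ab}=Y_{ab}+\Big(\frac{|F|_0^2}{2m^2P}+2hQ(hu-m)\Big)(g_0)_{ab}.$$
The first two follow by differentiating (3.7). The third follows from (3.7) and (4.4).

We have thus shown the following.

*For any Einstein metric $g_0$, every positive solution $(P,Q)$ of (3.7), (4.2) and (4.3) gives, through (3.3), a solution of all the field equations with at least $n$ Killing spinors.*

## 5. Supersymmetric Electrovacs In 7-D

Set $Q=1$ and $P=f$, with $f$ independent of $r$. Then (3.7) requires $\Lambda=-hm$, and (4.3) is trivial. By (3.1), equation (4.2) becomes (1.1). The solution is
$$
\begin{aligned}
ds^2&=ds^2({\rm AdS}_3)+f\,g_0,\qquad X^5=f,\\
G&=(mf-2h)\,{\rm vol}_0-{\rm vol}_3\wedge d(1/f),
\end{aligned}\tag{5.1}
$$
where AdS$_3$ has radius $2/m$.

The supersymmetry is now doubled. With $q=p'=0$, the calculation of (2.4) and of the $a$ components of (2.5) uses only ${\rm vol}_4\cdot\epsilon=-\epsilon$. Along AdS$_3$, with $k=2hu-m$, equation (2.5) reads
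$$\nabla_\alpha\epsilon=\tfrac m4\Gamma_\alpha\epsilon .$$
This is the Killing spinor equation of AdS$_3$ with radius $2/m$, and it has two real solutions. So (5.1) preserves at least $2n$ of the 16 supersymmetries.

**The converse.** Consider a general AdS$_3$ invariant configuration,
$$ds^2=e^{2A}ds^2({\rm AdS}_3)+g_4,\qquad K=-k\,{\rm vol}_4+{\rm vol}_3\wedge\kappa ,$$
with $A,u,k,\kappa$ and an arbitrary SU(2) connection defined on $\Sigma$. Suppose it has Killing spinors $\psi\otimes\eta$, where $\psi$ is an AdS$_3$ Killing spinor and $\eta\neq0$ is real and of definite chirality.

By reversing the orientations of both factors if necessary, we may assume ${\rm vol}_4\cdot\eta=-\eta$. The two chiral parts of each equation must vanish separately. We also use the fact that Clifford multiplication by a non-zero real vector on $\Sigma$ is invertible.

The AdS$_3$ components of (2.5) read
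$$\Big(\tfrac12\nu e^{-A}+\tfrac14k-\tfrac12hu+\tfrac12dA\Big)\cdot\eta=0,$$
where $1/|\nu|$ is the radius of the unwarped AdS$_3$. Hence $A$ is constant, and we may set it to zero. Also $k=2hu-2\nu$.

The chirality changing part of (2.4) gives $\kappa=-d\ln u$. Define $f=1/u$ and $g_0=ug_4$. The components of (2.5) along $\Sigma$ then split into
$$D^0_a\eta=0,\qquad \iota_a\mathcal F\cdot\eta=-\tfrac12hmu\,\Gamma_a\eta .$$

A non-zero real $\eta$ is a multiple of a unitary isomorphism between the doublet bundle and $S^+$. The first equation therefore says that the gauge field is the Levi-Civita connection of $g_0$ on $S^+$. By (3.2), the second then says that ${\rm Ric}(g_0)=-hm\,g_0$.

The rest of (2.4) gives $k=2hu-m$, so $\nu=m/2$. The fields are thus those of (5.1), and (2.6) imposes (1.1).

**Closed manifolds.** Let $\Sigma$ be closed.

- If $h>0$, the operator $-\Delta+2hm$ is invertible, so (1.1) has exactly one smooth solution. Evaluating (1.1) at a minimum of $f$ shows that $f\geq7h/3m>0$. This solution is constant if and only if $|W_+|$ is constant.
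- If $h=0$, integration of (1.1) forces $W_+=0$ and $f$ constant. This gives the electrovac of [6] and its locally hyper-Kähler version [8].
- If $h<0$, integration of (1.1) shows that there is no positive solution.

Combining these facts, we have our first main result.

*The AdS$_3$ solutions with chiral Killing spinors are exactly (5.1), with ${\rm Ric}(g_0)=-hm\,g_0$ and $f>0$ obeying (1.1). For $h>0$, those with $\Sigma$ closed are in one-to-one correspondence with closed oriented Einstein four-manifolds of negative scalar curvature, taken up to scale.*

As a check, $W_+=0$ gives $f=7h/3m$. A Kähler–Einstein metric has $|W_+|^2=\frac23\Lambda^2$, and gives $f=3h/m$. These are $7/12$ and $3/4$ of the AdS$_7$ value $4h/m$. They agree with the values $e^{10\lambda}=12/7$ and $4/3$ in [9], whose scalar is the inverse of this ratio. When $g_0$ is Kähler the gauge field is abelian, and we are in the Kähler–Einstein class of [14].

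Many more manifolds are now allowed. They include the Einstein metrics obtained by Dehn filling [19] and on branched covers of hyperbolic manifolds [20]. They also include every complex surface with ample canonical bundle, with its Kähler–Einstein metric [21] and the *reversed* orientation.

**The central charge.** Let $h>0$ and let $\Sigma$ be closed. As (5.1) is unwarped, the Newton constants are related by $G_3^{-1}=G_7^{-1}\int f\,{\rm vol}_0$. The Gauss–Bonnet and signature formulae give
$$\int_\Sigma|F|_0^2\,{\rm vol}_0=4\pi^2(2\chi+3\tau),\tag{5.2}$$
where $\chi$ is the Euler number and $\tau$ the signature. Integrating (1.1) then determines the Brown–Henneaux central charge $c=3/(mG_3)$ [22] without solving for $f$:
$$c=\frac{6}{hm^4G_7}\Big(\pi^2(2\chi+3\tau)+\Lambda^2\,{\rm Vol}(g_0)\Big).$$
For $N$ M5-branes we may take $m=4h$, and then $G_7=\frac{3\pi^2}{16N^3}(4/m)^5$. Hence
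$$c=\frac{N^3}{8}\Big(2\chi+3\tau+\frac{\Lambda^2\,{\rm Vol}(g_0)}{\pi^2}\Big).\tag{5.3}$$

**A closed example with non-constant dilaton.** Take the smooth sextic surface
$$z_0z_1(z_0^4-z_1^4)+z_2^6+z_3^6=0$$
in $\mathbb{CP}^3$, with its Kähler–Einstein metric. It is spin, and in the complex orientation it has $\chi=108$ and $\tau=-64$. Also $\Lambda^2{\rm Vol}=2\pi^2c_1^2=48\pi^2$.

Now reverse the orientation, so that $2\chi+3\tau=408$. If $W_+$ vanished identically, (3.1) and (5.2) would give $2\chi+3\tau=8$. So $W_+$ is not identically zero.

However, $W_+$ does vanish at a point. The binary tetrahedral group acting on $(z_0,z_1)$ preserves the surface. It also preserves the metric, since the Kähler–Einstein metric is unique. It fixes the point $[0:0:1:e^{i\pi/6}]$, and acts on the tangent space there as a subgroup of SU(2). It therefore acts on the two-forms that are self-dual for the reversed orientation as the rotation group of the tetrahedron, which is irreducible. The traceless symmetric map $W_+$ commutes with this action, so it is zero at that point.

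Thus $|W_+|$, and hence $f$, is not constant. This vacuum has $c=57N^3$, whereas the known Kähler vacuum on the same surface has $c=9N^3$.

**An explicit example with $h=0$.** The theory of [6] has new solutions when $\Sigma$ is not compact. Take the Euclidean Schwarzschild metric on $\mathbb R^2\times S^2$,
$$g_0=\Big(1-\frac{2\mu}\rho\Big)dt_E^2+\Big(1-\frac{2\mu}\rho\Big)^{-1}d\rho^2+\rho^2ds^2(S^2).$$
It has $|W_+|^2=6\mu^2/\rho^6$, and the gauge field is the instanton of Charap and Duff [23]. Equation (1.1) becomes
$$-\rho^{-2}\partial_\rho\big(\rho(\rho-2\mu)\partial_\rho f\big)=\frac{12\mu^2}{m^2\rho^6},$$
which is solved by
$$f=1+\frac1{2m^2\mu}\Big(\frac1\rho+\frac{\mu}{\rho^2}+\frac{4\mu^2}{3\rho^3}\Big).\tag{5.4}$$
This function is smooth, positive and bounded for $\rho\geq2\mu$. The resulting solution is complete and supersymmetric, although $g_0$ has no parallel spinors. At large $\rho$ it approaches the electrovac of [6], with one flat direction periodic.

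## 6. Supersymmetric Domain Walls Ending On The Electrovacs

For $h=\Lambda=0$ the flows are elementary. If $f>0$ solves (1.1), then
$$P=f,\qquad Q=1+e^{mr}$$
solves (3.7), (4.2) and (4.3). It tends to (5.1) as $r\to-\infty$, and has a dilaton linear in $r$ as $r\to+\infty$. For flat $g_0$ it joins the electrovac of [6] to the domain wall discussed there, as in the brane picture of [7].

For the rest of this section $h>0$ and $\Sigma$ is closed. The field equations are invariant under the two scalings
$$(u,G,h)\to(\lambda u,\lambda G,h/\lambda),\qquad (g,G,m,h)\to(\lambda^2g,\lambda^3G,m/\lambda,h/\lambda).$$
We use them to set $m=1$ and $h=\frac12$, and we normalise $g_0$ so that $\Lambda=-\frac12$. Then (3.7) gives $Q=1+P'$, and the whole system reduces to
$$\mathcal N[P]\equiv\Delta P+\big(\tfrac12P^2\big)''-\big(\tfrac12P^2\big)'+2P'-P+s=0,\qquad s=\tfrac76+2|W_+|^2 .\tag{6.1}$$
The electrovac is the solution $P=f$, and it obeys $\frac76\leq f\leq\max s$.

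Let $\Omega$ be any smooth positive function on $\Sigma$, and put $y=\Omega\,e^{r/2}$. We shall construct a solution with $P'\geq0$ which tends to $f$ at one end and behaves like $y$ at the other. The condition $P'\geq0$ ensures that $Q>0$.

**Barriers.** For a constant $b$, direct substitution gives
$$\mathcal N[y+b]=y\Big(\frac{\Delta\Omega}{\Omega}-\frac b4\Big)-b+s .$$
Fix $b\geq\max s$ with $b\geq4\max|\Delta\Omega/\Omega|$. Then
$$\mathcal N[y+b]\leq0\leq\mathcal N[y-b],\qquad f\leq y+b .\tag{6.2}$$

**Comparison.** Let $\mathcal N_\beta$ be (6.1) with $\frac12P^2$ replaced by $\beta(P)$. Here $\beta$ is smooth, and $\beta'>0$ on the range of values considered.

Suppose $P_1$ and $P_2$ are smooth on $[r_1,r_2]\times\Sigma$. Assume that $P_1\leq P_2$ at $r=r_2$, and that $\mathcal N_\beta[P_1]\geq\mathcal N_\beta[P_2]$ wherever $P_1>P_2$. Put $w=P_1-P_2$ and $v=\beta(P_1)-\beta(P_2)$. We claim that
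$$\int_{[r_1,r_2]\times\Sigma}\max(w,0)\ \leq\int_{\{r=r_1,\ w>0\}}\big(|v'|+|v|+2|w|\big).\tag{6.3}$$
In particular, if $P_1\leq P_2$ at both ends then $P_1\leq P_2$ throughout.

To prove this, take a smooth function $\phi$ with $\phi(t)=0$ for $t\leq0$, $\phi(t)=1$ for $t\geq\delta$, and $0\leq\dot\phi\leq2/\delta$. Where $w>0$ we have
$$\Delta w+v''-v'+2w'-w\geq0 .$$
Multiplying by $\phi(w)$ and integrating by parts gives
$$\int\phi(w)w\leq-\int_{r=r_1}\phi(w)(v'-v+2w)-\int\dot\phi(w)\Big(|d_\Sigma w|_0^2+w'(v'-v+2w)\Big).$$
Write $v=aw$, where $a$ is smooth and positive. Then
$$w'(v'-v+2w)=aw'^2+(a'-a+2)ww'\geq-Cw^2 ,$$
with $C$ independent of $\delta$. Since $\dot\phi(w)w^2\leq2\delta$, letting $\delta\to0$ proves (6.3).

**A finite cylinder.** Take $R$ large enough that $y-b\leq f$ at $r=-R$. On $[-R,R]\times\Sigma$ impose the boundary values
$$P|_{r=-R}=f,\qquad P|_{r=R}=y+b .\tag{6.4}$$
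Let $b_R$ be the maximum of $y+b$ on this cylinder. Choose $\beta$ with $\beta(t)=\frac12t^2$ on $[1,b_R]$ and $\frac12\leq\dot\beta\leq b_R+1$ on all of $\mathbb R$.

For a continuous function $V$, consider the linear equation
$$\Delta P+\big(\dot\beta(V)P'\big)'+\big(2-\dot\beta(V)\big)P'-P=-s$$
with boundary values (6.4). It is uniformly elliptic, has bounded coefficients, and has a negative zeroth order term. It therefore has a unique weak solution, whose Hölder norm is bounded independently of $V$ ([24], Theorems 8.3, 8.16 and 8.29, whose proofs apply on a compact manifold with boundary).

The map $V\mapsto P$ thus sends $C^0$ into a compact subset of $C^0$. It is continuous by uniqueness, so Schauder's theorem gives a fixed point. Elliptic regularity makes this a smooth solution $P_R$ of $\mathcal N_\beta[P_R]=0$.

We now apply the comparison principle three times.

1. The function $f$ is independent of $r$, so $\mathcal N_\beta[f]=0$. Hence $P_R\geq f>1$.
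2. The function $y+b$ takes values in $[1,b_R]$, so (6.2) applies to $\mathcal N_\beta$. Hence $P_R\leq y+b$.
3. Wherever $y-b>P_R$, the function $y-b$ also lies in $[1,b_R]$. Hence $P_R\geq y-b$.

We conclude that
$$\max(f,\,y-b)\leq P_R\leq y+b .\tag{6.5}$$
In particular $P_R$ takes values in $[1,b_R]$, and so it solves (6.1) itself.

Next, for $0<t<2R$, compare the two solutions $P_R(r)$ and $P_R(r+t)$ on $[-R,R-t]\times\Sigma$. By (6.4) and (6.5), the second is at least as large as the first at both ends. It is therefore so everywhere, and $P_R'\geq0$.

**The limit.** On any compact set, (6.5) bounds $P_R$ above and away from zero, uniformly in $R$. The interior Hölder and Schauder estimates [24] then bound all its derivatives. A subsequence converges smoothly on compact sets to a solution $P$ on $\mathbb R\times\Sigma$. This solution obeys (6.5) and $P'\geq0$.

As $r\to-\infty$, $P$ is bounded and monotone, so it has a limit. The same interior estimates show that the convergence holds with all derivatives. The limit is an $r$-independent solution of (6.1), so it equals $f$. Hence $Q\to1$, and the fields tend to the electrovac (5.1) in Poincaré coordinates.

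To study $r\to+\infty$, fix a large $r_0$ and put $E=e^{r_0/2}$. We work on $|r-r_0|\leq2$ with the metric $dr^2+Eg_0$, which has bounded geometry uniformly in $E\geq 1$. By (6.5), $\tilde P=P/E$ lies between two fixed positive constants. It satisfies
$$\Delta_{Eg_0}\tilde P+(\tilde P\tilde P')'-\tilde P\tilde P'+E^{-1}(2\tilde P'-\tilde P)+E^{-2}s=0 .$$
Its derivatives are therefore bounded on smaller cylinders, uniformly in $r_0$.

The difference $w=P-y$ obeys $|w|\leq b$. With $\tilde a=(P+y)/2E$, it satisfies the linear equation
$$\Delta_{Eg_0}w+(\tilde aw)''-(\tilde aw)'+E^{-1}(2w'-w)=-E^{-1}(\Delta y+s).$$
The Schauder estimates now bound all derivatives of $w$ uniformly. It follows that
$$P=y+O(1),\qquad Q=\tfrac12y+O(1),\qquad u=\tfrac12+O(e^{-r/2}),$$
and that $|K|$ and $|F|$ tend to zero. Up to relative errors $O(e^{-r/2})$, the metric is
$$ds^2\simeq dr^2+\frac{2e^{r/2}}{\Omega}\Big(dx_{1,1}^2+\tfrac12\Omega^2g_0\Big).\tag{6.6}$$
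This is asymptotically locally AdS$_7$. The radius 4 and the value $u=\frac12$ are those of the supersymmetric vacuum.

**Uniqueness.** Let $P_1$ and $P_2$ be positive solutions of (6.1). Suppose that, uniformly on $\Sigma$, $(P_i,P_i')\to(f,0)$ as $r\to-\infty$ and $P_i/y\to1$ as $r\to+\infty$.

For any $t>0$ we have $P_1(r)\leq P_2(r+t)$ at large $r$. Apply (6.3) to this pair with $\beta(P)=\frac12P^2$, and let $r_1\to-\infty$. The boundary term tends to zero, so $P_1(r)\leq P_2(r+t)$ everywhere. Letting $t\to0$, and then exchanging the two solutions, gives $P_1=P_2$.

This proves our second main result.

*Let $h>0$, let $(\Sigma,g_0)$ be any closed oriented Einstein four-manifold of negative scalar curvature, and let $\hat g=\frac12\Omega^2g_0$ be any metric conformal to $g_0$. There is a smooth supersymmetric solution of the form (3.3) which is asymptotically locally AdS$_7$, with conformal boundary $\mathbb R^{1,1}\times(\Sigma,\hat g)$, and which tends to the electrovac (5.1) as $r\to-\infty$. It is the only solution of (6.1) with these asymptotics.*

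The electrovac at the end of the flow does not depend on $\Omega$. This is an analogue for four-manifolds, within a conformal class, of the holographic uniformization proved for Riemann surfaces in [15].

## 7. Conclusion

The electrovac of [6] is the flat, $h=0$ member of a family built on arbitrary Einstein four-manifolds with Einstein constant $-hm$. The half-flat or Kähler condition of earlier constructions can be dropped once the dilaton is allowed to vary over the four-manifold according to (1.1). For $h>0$ this equation always has a unique positive solution on a closed manifold. The resulting vacua exhaust the closed ones with chiral Killing spinors, and each is the endpoint of a supersymmetric flow from AdS$_7$.

All of these solutions lift locally to ten or eleven dimensions by [2,3,4]. When $\Sigma$ is spin, the sphere bundles involved are globally defined. One would expect the closed vacua to describe two dimensional superconformal theories of wrapped fivebranes, generically with (0,1) supersymmetry. Their large $N$ central charge is (5.3), which depends on the Einstein metric only through the scale invariant quantity $\Lambda^2{\rm Vol}$.

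Several questions remain. We have not classified non-abelian solutions whose Killing spinors contain both chiralities. Our flows keep the conformal class of $\Sigma$ fixed, and their gauge field is the spin connection of $g_0$ throughout. We have not studied their continuation through the Poincaré horizon, or flux quantisation in the lifted solutions.
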